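\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\renewcommand\P{\mathbb{P}}
\newcommand\sO{\mathcal{O}}
\newcommand\sS{\mathcal{S}}
\newcommand\sV{\mathcal{V}}
\newcommand\D{\mathrm{D}}
\newcommand\W{\mathrm{W}}
\newcommand\ii{\mathrm{i}}
\newcommand\ol{\overline}
\newcommand\wt{\widetilde}
\renewcommand\epsilon{\varepsilon}
\renewcommand\phi{\varphi}
\renewcommand\ge{\geqslant}
\renewcommand\le{\leqslant}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Example}[equation]{Example}
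\newtheorem{Question}[equation]{Question}
\newtheorem{Remark}[equation]{Remark}

\begin{document}

\title[Optimal spectrahedral representations]{Optimal spectrahedral representations with a prescribed interlacer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a hyperbolic ternary form $f$ of degree $d$ and any interlacer $g$, we determine all forms $h$ such that $fh$ is the determinant and $gh$ a principal minor of a definite real symmetric pencil. No smoothness or genericity is assumed. It follows that every interlacer yields a spectrahedral representation of size $2d-1$, where the generalized Dixon process of Kummer, Naldi and Plaumann needs quadratic size, and we find the optimal size for each number of real contact points. Beyond the plane, we show that the process extends to quadrics and to cubic surfaces, and fails in every other degree and dimension.
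\end{abstract}

\maketitle

\section*{Introduction}

A symmetric determinantal representation of a plane curve carries a second curve with it, namely a principal minor. Dixon \cite{Dix} showed how to recover the matrix from the two curves, provided that the second is a suitable \emph{contact curve} of the first, so that all intersection multiplicities are even. If the matrix pencil $M$ is real symmetric and $M(e)$ is positive definite, then $f=\det(M)$ is \emph{hyperbolic} with respect to $e$, the minor is an \emph{interlacer} of $f$, and the spectrahedron
\[
\sS(M)=\{a\in\R^3 : M(a)\succeq 0\}
\]
is the hyperbolicity cone $C(f,e)$. Every hyperbolic ternary form has such a representation, by the theorem of Helton and Vinnikov \cite{HV}. Most of its interlacers, however, are not contact curves and so do not occur as minors.

There are two known ways around this. One is to use hermitian matrices \cite{Vin,PV}; separating real and imaginary parts then gives a real symmetric pencil with determinant $f^2$. The other is the \emph{generalized Dixon process} of Kummer, Naldi and Plaumann \cite[Thm.~2.2]{KNP}. It starts from a smooth hyperbolic curve $f$ of degree $d$ and an interlacer $g$ with $r$ real contact points, subject to three genericity conditions. It returns a real symmetric pencil $M$ of size $(d^2+d-2r)/2$ with $M(e)\succ0$ and
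\[
\det(M)=fh,\qquad M_{11}=gh,\qquad \sS(M)=C(f,e),
\]
where $M_{11}$ is the first principal minor and the \emph{extra factor} $h$ is a product of linear forms. For strict interlacers, a limit argument removes the hypotheses and gives size $(d^2+d)/2$ \cite[Cor.~2.8]{KNP}.

\bigskip
Here we find all possible extra factors, for every hyperbolic ternary form $f$ and every interlacer $g$. For coprime $f$ and $g$ the results are as follows.
\begin{itemize}
\item A definite real symmetric pencil with $\det(M)=fh$ and $M_{11}=gh$ exists if and only if $h$ is hyperbolic and vanishes wherever $f$ and $g$ meet with odd multiplicity.
\item One can achieve $\sS(M)=C(f,e)$ with $h=g$, and also with $h$ the product of the real lines through these points. The second choice gives the theorem of \cite{KNP} without its hypotheses.
\item Hence size $\min\{2d-1,\,(d^2+d-2r)/2\}$ always suffices. This bound is optimal for every $d$ and every $r$.
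\end{itemize}
See Theorems \ref{Thm:Factor}, \ref{Thm:Size} and \ref{Thm:Sharp}. Our method builds on Hanselka's proof of the Helton--Vinnikov theorem by trace forms and unimodular lattices \cite{Han}; Hanselka and Sinn \cite{HS} use quadratic forms in a related way to factor matrix polynomials. What we add is a cycle in the plane that records where a lattice degenerates. Its parity decides whether the lattices belonging to $f$ and $h$ can be glued.

It is suggested in \cite{KNP} that a similar process might produce spectrahedral representations in more variables. The generalized Lax conjecture behind this suggestion has since been proved for strictly hyperbolic forms by Kummer and Netzer \cite{KN}, with no prescribed minor or extra factor, and a counterexample to the full conjecture appears in \cite{OAI}. We determine how far the process itself extends (Theorem \ref{Thm:Higher}). For forms of degree $d$ in $n\ge3$ variables, every interlacer can be prescribed if and only if
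\[
n=3,\qquad\text{or}\qquad d\le 2,\qquad\text{or}\qquad (n,d)=(4,3).
\]
These are also exactly the cases in which every hyperbolic form admits a product of linear forms as an extra factor. Some parts of the first classification were known through the study of directional derivatives. These give counterexamples for $n,d\ge4$ \cite{Sau} and for cubics in six variables \cite{BKSSS}, by a sum-of-squares obstruction going back to \cite{KPV}. For cubics in at most five variables, Netzer \cite{Net} constructs a pencil for the interlacer $\D_ef$, and Cao and Wang \cite{CW} show that the obstruction vanishes for all derivatives in directions of $C(f,e)$. For arbitrary interlacers, the cases $(4,3)$ and $(5,3)$ turn out to have opposite answers. The positive one rests on a theorem of Hildebrand \cite{Hil}.

\section{Interlacers and symmetric bundles}

We write points of $\R^n$ as $(x,x')$ with $x\in\R$ and take $e=(1,0)$. For $n=3$ we put $x'=(y,z)$. A real form $f$ of degree $d$ with $f(e)>0$ is \emph{hyperbolic} if $f(\cdot,x')$ has only real roots $\lambda_1(x')\le\dots\le\lambda_d(x')$ for all real $x'$, and \emph{strictly hyperbolic} if they are distinct for $x'\neq0$. Its hyperbolicity cone is $C(f,e)=\{x\ge\lambda_d(x')\}$. A hyperbolic form $g$ of degree $d-1$ is an \emph{interlacer} of $f$ if its $j$-th root lies in $[\lambda_j(x'),\lambda_{j+1}(x')]$ for all $j$ and $x'$. It is \emph{strict} if the root lies in the open interval whenever $x'\ne0$. We call $(f,g)$ an \emph{interlacing pair} and normalize so that $f(e)=g(e)=1$. Note that $C(f,e)\subseteq C(g,e)$.

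We will use the following standard facts, in which $\D_a$ is the derivative in direction $a$.
\begin{itemize}
\item[(H1)] The cone $C(f,e)$ is convex, and $f(a+\ii b)\neq0$ for all real $a$ and all interior points $b$ of $C(f,e)$ \cite{Gar}.
\item[(H2)] Let $f,g$ be normalized forms of degrees $d,d-1$, one of them hyperbolic. They form an interlacing pair if and only if $x\mapsto (f/g)(x,x')$ maps the upper half-plane to itself for general real $x'$. In particular, common hyperbolic factors can be cancelled or inserted.
\item[(H3)] If $f$ is hyperbolic and square-free, a nonzero form $g$ of degree $d-1$ is an interlacer if and only if $g\cdot\D_ef\ge0$ on $\sV_\R(f)$. Moreover, $\D_af\cdot\D_bf\ge0$ on $\sV_\R(f)$ for all $a,b\in C(f,e)$ \cite[Thm.~2.1]{KPV}.
\end{itemize}
For a square matrix $M$, let $M_{1l}$ be the minor obtained by deleting row $1$ and column $l$. We denote the first unit vector by $\delta$.

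\begin{Def}
Let $(f,g)$ be an interlacing pair and $h$ a real form with $h(e)=1$. A \emph{realization} of $(f,g)$ with \emph{extra factor} $h$ is a real symmetric matrix $M$ of linear forms with
\[
M(e)\succ0,\qquad \det(M)=fh,\qquad M_{11}=gh.
\]
It is \emph{spectrahedral} if $\sS(M)=C(f,e)$, or equivalently if $C(f,e)\subseteq C(h,e)$.
\end{Def}

Given the determinant, the condition on the minor says that $\delta^TM^{-1}\delta=g/f$. We can always arrange $M(e)=I$: choose $Q$ with $Q\delta=\delta$ and $Q^TM(e)^{-1}Q=I$, and replace $M$ by $Q^{-1}MQ^{-T}$. Then $M=xI-A$, where $A$ is symmetric and linear in $x'$.

The next lemma shows that the divisibility of the minors $M_{1l}$ asserted in \cite[Thm.~2.2]{KNP} is automatic. It also contains the obstruction from \cite{KPV} in the form we need.

\begin{Lemma}\label{Lemma:Row}
Let $M$ be a realization of $(f,g)$ with extra factor $h$. Then $h$ divides every $M_{1l}$, and the Wronskian $\W(f,g)=g\,\D_ef-f\,\D_eg$ is a sum of squares. If $M=xI-A$, then $f(A,x')\delta=0$.
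\end{Lemma}

\begin{proof}
We may assume $M=xI-A$. For real $x'$, let $P_\lambda$ be the spectral projections of $A(x')$. Since $g/f=\sum_\lambda\|P_\lambda\delta\|^2/(x-\lambda)$, we have $P_\lambda\delta=0$ unless $f(\lambda,x')=0$. Thus $f(A,x')\delta=0$. It follows that
\[
a:=fM^{-1}\delta=(xI-A)^{-1}\bigl(f(x,x')I-f(A,x')\bigr)\delta
\]
has polynomial entries, and $\adj(M)\delta=ha$. Differentiating $\delta^TM^{-1}\delta=g/f$ in $x$ gives $\W(f,g)=a^Ta$.
\end{proof}

From now until the end of Section \ref{sec:Dixon}, let $n=3$. Let $\pi\colon\P^2\setminus\{e\}\to\P^1$ be the projection to $(y:z)$, regarded as a morphism of schemes over $\R$. We write $\sO$ for the structure sheaf of $\P^1$ and $K$ for its function field.

\begin{Def}
A \emph{symmetric bundle} is a vector bundle $E$ on $\P^1$ with a symmetric bilinear form $\beta\colon E\times E\to\sO$, positive definite over all but finitely many real points, and a homomorphism $\phi\colon E\to E(1)$ that is self-adjoint for $\beta$. Its \emph{characteristic form} is $\chi_E=\det(x-\phi)\in\R[x,y,z]$.
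\end{Def}

Letting $x/z$ act as $\phi/z$, and $x/y$ as $\phi/y$, turns $E$ into a coherent sheaf on $\P^2\setminus\{e\}$. By the Cayley--Hamilton theorem it is supported on $\sV(\chi_E)$. The same holds for the dual lattice
\[
E^\#=\{a\in E\otimes K:\beta(a,E)\subseteq\sO\}\supseteq E,
\]
and $E^\#/E$ has finite length. For a sheaf $T$ of finite length, put $[T]=\sum_q\dim_\C(T\otimes_\R\C)_q\cdot q$, where $q$ runs over $\P^2(\C)$. We call
\[
\Delta(E)=[E^\#/E]
\]
the \emph{discriminant cycle} of $E$. It is additive in orthogonal sums. We say that $E$ is \emph{unimodular} if $\Delta(E)=0$. An \emph{overlattice} of $E$ is a $\phi$-stable bundle $E'$ with $E\subseteq E'\subseteq E\otimes K$ and $\beta(E',E')\subseteq\sO$. It is a symmetric bundle with the same characteristic form.

\begin{Lemma}\label{Lemma:Parity}
Let $E$ be a symmetric bundle of rank $m$.
\begin{enumerate}
\item[(a)] Every real point has even coefficient in $\Delta(E)$.
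\item[(b)] $E$ has a unimodular overlattice if and only if all coefficients of $\Delta(E)$ are even.
\item[(c)] If $E$ is unimodular, then $(E,\beta)$ is isomorphic to $\sO^m$ with the standard form. Thus $\phi$ is a real symmetric matrix of linear forms in $y,z$.
\end{enumerate}
\end{Lemma}

\begin{proof}
An overlattice $E'$ gives a chain $E\subseteq E'\subseteq E'^\#\subseteq E^\#$. At each closed point $P\in\P^1$, the form $\beta$ induces a perfect pairing of $E'/E$ with $E^\#/E'^\#$, with values in $K/\sO_P$. As $\phi$ is self-adjoint, the pairing respects the decomposition according to the points above $P$. The two quotients therefore have the same cycle, so
\begin{equation}\label{eq:parity}
\Delta(E)=\Delta(E')+2\,[E'/E].
\end{equation}
This proves necessity in (b). For (a) and the rest of (b), it allows us to replace $E$ by a maximal overlattice.

Let $q$ be a closed point with maximal ideal $\mathfrak m$, let $P=\pi(q)$, and let $T=(E^\#/E)_q$. The form $\beta$ induces a symmetric pairing $b\colon T\times T\to K/\sO_P$. By maximality, $b$ does not vanish identically on any nonzero submodule of $T$. If $\mathfrak mT\neq0$, take the largest $k$ with $\mathfrak m^kT\ne0$. Then $b(\mathfrak m^kT,\mathfrak m^kT)=b(\mathfrak m^{2k}T,T)=0$, a contradiction. Hence $\mathfrak mT=0$ for every $q$. In particular, a local parameter $u$ at $P$ annihilates $(E^\#/E)_P$.

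Suppose that $P$ is real, and diagonalize $\beta$ over $\sO_P$. By what we just showed, the diagonal entries vanish to order at most one. They do not change sign, so they are units. Thus $T=0$, which proves (a).

Suppose that $P$ is not real. Then $P$ and $q$ both have residue field $\C$. So $T$ is a complex vector space, whose dimension is the corresponding coefficient of $\Delta(E)$, and $b$ is a $\C$-bilinear form with values in $u^{-1}\sO_P/\sO_P\cong\C$. It has no isotropic line, so $\dim T\le1$. If the dimension is even, then $T=0$. This proves (b).

For (c), write $E=\bigoplus\sO(k_j)$. On the $j$-th summand, $\beta$ is a nonzero section of $\sO(-2k_j)$, so $k_j\le0$. Since $E$ is isomorphic to its dual, all $k_j$ are zero. Then $\beta$ is a constant positive definite matrix.
\end{proof}

We need two kinds of symmetric bundles. The first encodes the pair $(f,g)$. Expand at $x=\infty$:
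\[
\frac gf=\sum_{k\ge0}\mu_k\,x^{-k-1},\qquad \mu_k\in\R[y,z]_k,\quad \mu_0=1.
\]
Let $E_{f,g}=\pi_*\sO_{\sV(f)}$, let $\phi$ be multiplication by $x$, and let $\beta(a,b)$ be the coefficient of $x^{-1}$ in the expansion of $abg/f$. The global section $1$ then satisfies
\begin{equation}\label{eq:moments}
\beta(1,\phi^k1)=\mu_k\qquad(k\ge0).
\end{equation}

\begin{Lemma}\label{Lemma:Pair}
If $(f,g)$ is a coprime interlacing pair, then $E_{f,g}$ is a symmetric bundle with characteristic form $f$, and $\Delta(E_{f,g})$ is the intersection cycle $(f.g)$.
\end{Lemma}

\begin{proof}
Over a real point at which the resultant of $f$ and $g$ does not vanish, the roots $\lambda_j$ are simple and
\[
\beta(a,a)=\sum_{j=1}^d a(\lambda_j)^2\,\frac{g(\lambda_j)}{\D_ef(\lambda_j)}.
\]
The weights are positive by interlacing. Clearly $\phi$ is self-adjoint with characteristic form $f$. In the chart $z=1$, put $B=\R[x,y]/(f)$ and let $\beta_0(a,b)$ be the coefficient of $x^{-1}$ in $ab/f$. In the basis $1,x,\dots,x^{d-1}$, the Gram matrix of $\beta_0$ has ones on the antidiagonal and zeros above it, so it is invertible over $\R[y]$. Since $\beta(a,b)=\beta_0(ga,b)$, we get $B^\#=g^{-1}B$ and $B^\#/B\cong\R[x,y]/(f,g)$. The chart $y=1$ is treated in the same way.
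\end{proof}

The second kind has a discriminant cycle of our choosing. The case $Z=\emptyset$ is due to Hanselka \cite{Han}, and we adapt his argument.

\begin{Lemma}\label{Lemma:Prescribed}
Let $h$ be a normalized hyperbolic form, irreducible over $\R$, and let $Z$ be a finite set of non-real points of $\sV_\C(h)$, stable under conjugation. Then there is a symmetric bundle $E$ with $\chi_E=h$ and $\Delta(E)=\sum_{q\in Z}q$.
\end{Lemma}

\begin{proof}
The curve $\sV(h)$ has smooth real points, so it is irreducible over $\C$. Let $Y$ be its normalization and $\rho\colon Y\to\P^1$ the map induced by $\pi$. By hyperbolicity, all but finitely many points of $\rho^{-1}(\P^1(\R))$ are real. This preimage has no isolated points, because $\rho$ is open on complex points. So it equals $Y(\R)$. At a real ramification point the preimage would have several branches, whereas $Y(\R)$ is a manifold. Hence the ramification divisor $R$ of $\rho$ contains no real point.

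Choose a conjugation-invariant divisor $\wt Z$ on $Y$ consisting of one point above each point of $Z$. Write $R+\wt Z=B+\ol B$ and fix $p\in Y(\R)$. The Jacobian of $Y_\C$ is $2$-divisible, so there is $\psi\in\C(Y)^*$ with $\dv(\psi)\equiv B-(\deg B)p$ modulo $2$. The real function $w=\psi\ol\psi$ is nonnegative on $Y(\R)$ where defined, and $\dv(w)\equiv R+\wt Z$ modulo $2$. Thus
\[
\dv(w)+R-\wt Z=2F
\]
for a conjugation-invariant divisor $F$.

Put $E=\rho_*\sO_Y(F)$ and $\beta(a,b)=\tr_{\R(Y)/K}(wab)$, and let $\phi$ be multiplication by $x$. The dual of $E$ for the trace form is $\rho_*\sO_Y(R-F)$. Therefore
\[
E^\#=\rho_*\sO_Y(\dv(w)+R-F)=\rho_*\sO_Y(F+\wt Z).
\]
This contains $E$, and the quotient has cycle $\sum_{q\in Z}q$. A general real fibre of $\rho$ consists of distinct real points at which $w>0$, so $\beta$ is positive definite there. Finally, $\chi_E=h$ because $x/z$ generates $\R(Y)$ over $K$.
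\end{proof}

\section{An optimal Dixon process}\label{sec:Dixon}

Let $(f,g)$ be any interlacing pair of ternary forms, with $\deg f=d$, and let $c$ be the normalized greatest common divisor of $f$ and $g$. An \emph{odd point} of $(f,g)$ is a point $q\in\P^2(\C)$ with $c(q)\neq0$ at which $f/c$ and $g/c$ have odd intersection multiplicity. By Lemmas \ref{Lemma:Pair} and \ref{Lemma:Parity}(a), odd points are never real. So they form at most $d(d-1)/2$ conjugate pairs, and each pair lies on a unique real line. If $c=1$, we define the number $r$ of \emph{real contact points} as in \cite{KNP}: the intersection multiplicities at real points add up to $2r$.

Our main results on curves are the following two theorems.

\begin{Thm}\label{Thm:Factor}
Let $f$ be a hyperbolic ternary form and $g$ an interlacer. A real form $h$ with $h(e)=1$ is the extra factor of a realization of $(f,g)$ if and only if $h$ is hyperbolic and vanishes at all odd points of $(f,g)$.
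\end{Thm}

\begin{Thm}\label{Thm:Size}
Let $f$ be a hyperbolic ternary form of degree $d$ and $g$ an interlacer.
\begin{enumerate}
\item[(a)] There is a spectrahedral realization of $(f,g)$ of size $2d-1$, with extra factor $g$.
\item[(b)] Let $\ell_1,\dots,\ell_t$ be the distinct real lines through the odd points. There is a spectrahedral realization with extra factor $\ell_1\cdots\ell_t$. Every extra factor that is a product of linear forms is divisible by this one.
\item[(c)] If $f$ and $g$ are coprime with $r$ real contact points, then $d+t\le(d^2+d-2r)/2$. Hence there is a spectrahedral realization of size at most
\[
m(d,r)=\min\Bigl\{2d-1,\ \frac{d^2+d-2r}{2}\Bigr\}.
\]
\end{enumerate}
In all cases, the extra factor divides every minor $M_{1l}$.
\end{Thm}

For a strict interlacer we have $r=0$, and the sizes compare as follows.
\[
\begin{array}{c|ccccccc}
d&2&3&4&5&6&7&\cdots\\ \hline
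(d^2+d)/2&3&6&10&15&21&28&\cdots\\ \hline
2d-1&3&5&7&9&11&13&\cdots
\end{array}
\]

\begin{proof}[Proof of Theorem \ref{Thm:Factor}]
We construct the pencil in four steps and prove necessity in a fifth.

1) A realization of $(f,g)$ with extra factor $h$ is the same as a realization of $(f/c,g/c)$ with extra factor $ch$. The conditions in the theorem correspond as well. So we may assume that $f$ and $g$ are coprime.

2) Let $h$ be hyperbolic and vanish at the odd points. Write $h=h_1\cdots h_k$ with normalized irreducible real factors, not necessarily distinct. Assign each conjugate pair of odd points to one index $j$ such that $h_j$ vanishes on it. Lemma \ref{Lemma:Prescribed} gives a symmetric bundle $E_j$ with characteristic form $h_j$ whose discriminant cycle is the sum of the points assigned to $j$.

3) The orthogonal sum $E=E_{f,g}\oplus E_1\oplus\dots\oplus E_k$ has characteristic form $fh$. By Lemma \ref{Lemma:Pair},
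\[
\Delta(E)=(f.g)+\sum_{q\text{ odd}}q,
\]
which is even. By Lemma \ref{Lemma:Parity}, $E$ has an overlattice isomorphic to $\sO^m$ with the standard form, on which $\phi$ is a symmetric matrix $A$ of linear forms in $y,z$. The global section $1$ of $E_{f,g}$ becomes a constant vector, of length one because $\mu_0=1$. After an orthogonal change of basis it is $\delta$.

4) Put $M=xI-A$. Then $M(e)=I$ and $\det(M)=fh$, and \eqref{eq:moments} gives
\[
\delta^TM^{-1}\delta=\sum_{j\ge0}(\delta^TA^j\delta)\,x^{-j-1}=\sum_{j\ge0}\mu_j\,x^{-j-1}=\frac gf.
\]
Hence $M_{11}=gh$.

5) Conversely, let $M=xI-A$ be a realization of size $m$ with extra factor $h$. As a factor of $\det(M)$, the form $h$ is hyperbolic. By Lemma \ref{Lemma:Row}, the rule $a\mapsto a(A,y,z)\delta$ defines a homomorphism $E_{f,g}\to\sO^m$, which carries $\phi$ to $A$. It preserves the bilinear forms, since $\delta^TA^j\delta=\mu_j$ for all $j$. In particular it is injective. The orthogonal complement $E_1$ of its image is stable under $A$, so it is a symmetric bundle with characteristic form $h$. Now $\sO^m$ is a unimodular overlattice of $E_{f,g}\oplus E_1$. By Lemma \ref{Lemma:Parity}, the cycle $(f.g)+\Delta(E_1)$ is even. Every odd point therefore occurs in $\Delta(E_1)$, which is supported on $\sV_\C(h)$.
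\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Size}]
The form $g$ is hyperbolic, vanishes at the odd points, and satisfies $C(f,e)\subseteq C(g,e)$. This gives (a). Each line $\ell_j$ contains a non-real zero of $f$, so it misses the interior of $C(f,e)$ by (H1). Normalized by $\ell_j(e)=1$, it is nonnegative on $C(f,e)$. This gives the first claim in (b). The second follows because the linear factors of a hyperbolic form define real lines. For (c), B\'ezout's theorem leaves at most $d(d-1)-2r$ odd points, so $t\le d(d-1)/2-r$. The last assertion is Lemma \ref{Lemma:Row}.
\end{proof}

\begin{Remark}
If the non-real intersection points are simple and no three of them are collinear, then $t=d(d-1)/2-r$. So the size in \cite[Thm.~2.2]{KNP} is the least possible as long as the extra factor is required to be a product of linear forms.
\end{Remark}

\begin{Remark}
For coprime pairs, the two extra factors in Theorem \ref{Thm:Size} need no computation in a Jacobian. For a line $x-l(y,z)$ through $k$ pairs of odd points, take the bundle $\sO(-k)$ with $\phi=l$, and let $\beta$ be the product of the $k$ positive definite binary quadrics vanishing on these pairs. For $h=g$, take $\pi_*\sO_{\sV(g)}(-1)$, and let $\beta(a,b)$ be the coefficient of $x^{-1}$ in $-abf/g$. Its discriminant cycle is $(f.g)$, by the proof of Lemma \ref{Lemma:Pair}. Step 3) is then linear algebra at the intersection points. The case $h=g$ can also be obtained from a hermitian representation with minor $g$, as in \cite{Vin,PV}, by writing only the lower right block and the adjacent column in real form.
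\end{Remark}

\begin{Example}
Let $f$ and a strict interlacer $g$ be polynomials in $x$ and $u=y^2+z^2$. They meet only in the points $(0:1:\pm\ii)$, each with multiplicity $d(d-1)/2$. The smallest realization thus has size $d$ if $d\equiv0,1\pmod4$, and size $d+1$, with extra factor $x$, otherwise. For $f=x^4-3ux^2+u^2$ and $g=x^3-2ux$, where \cite[Cor.~2.8]{KNP} gives size $10$, one can take
\[
M=\begin{pmatrix}x&0&y&z\\0&x&y-z&y+z\\y&y-z&x&0\\z&y+z&0&x\end{pmatrix}.
\]
\end{Example}

\subsection{Lower bounds}
The bound $m(d,r)$ cannot be lowered for any $d$ and $r$. For a general interlacer, this remains true if one only asks that $g$ divide a principal minor.

\begin{Thm}\label{Thm:Sharp}
Let $d\ge2$.
\begin{enumerate}
\item[(a)] For every $r$ with $0\le r\le d(d-1)/2$, there are a smooth hyperbolic curve $f$ of degree $d$ and an interlacer $g$ with exactly $r$ real contact points such that every spectrahedral realization of $(f,g)$ has size at least $m(d,r)$.
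\item[(b)] Let $f$ be any smooth hyperbolic curve of degree $d$ and $g$ a general interlacer. Every real symmetric pencil $M$ with $M(e)\succ0$, $f\mid\det(M)$ and $g\mid M_{11}$ has size at least $2d-1$.
\end{enumerate}
\end{Thm}

\begin{proof}
(a) Put $s=d(d-1)/2-r$ and $k=\min\{s,d-1\}$, so that $m(d,r)=d+k$. We let $f$ degenerate to a polygon.

1) Let $\ell_0,\dots,\ell_{d-1}$ be distinct real tangents of the conic $x^2=y^2+z^2$, with $\ell_j(e)=1$. No three are concurrent, and each defines a facet of the cone $\Pi=\{\ell_0\ge0,\dots,\ell_{d-1}\ge0\}$. Choose $p_1,\dots,p_{d-1}\in\R[y,z]_2$, positive definite for $j\le k$ and squares for $j>k$, which vanish at none of the points $n_{ij}=\ell_i\cap\ell_j$. For $\epsilon>0$ put
\[
g=\ell_1\cdots\ell_{d-1},\qquad u=\sum_{j=1}^{d-1}p_j\frac g{\ell_j},\qquad f_\epsilon=\ell_0g-\epsilon u.
\]
Since $f_\epsilon/g=\ell_0-\epsilon\sum p_j/\ell_j$, the pair $(f_\epsilon,g)$ is interlacing by (H2). The singular points of $\sV(\ell_0g)$ are the $n_{ij}$. The curve $\sV(u)$ misses each $n_{0j}$ and is smooth at the other $n_{ij}$. By Bertini's theorem, $\sV(f_\epsilon)$ is therefore smooth for all small $\epsilon$. Restricting $f_\epsilon$ to the lines, we find
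\[
(f_\epsilon.g)=2\sum_{1\le i<j}n_{ij}+\sum_{j\ge1}(p_j.\ell_j).
\]
So there are $d(d-1)/2-k$ real contact points. For $1\le j\le k$ there is a simple non-real intersection point $q_j$ on $\ell_j$, independent of $\epsilon$.

2) If $k=s$, put $g_\epsilon=g$. Otherwise $k=d-1$ and $r<\binom{d-1}2$, and we remove some contact points as follows. The form $\D_ef_\epsilon$ has no zero on the smooth real projective curve $\sV_\R(f_\epsilon)$, since $\pi$ is unramified there (see the proof of Lemma \ref{Lemma:Prescribed}). On this curve, the function $g/\D_ef_\epsilon$ is nonnegative, and its zeros are the nondegenerate minima $n_{ij}$, $1\le i<j$. For a form $g'$ near $g$, let $\tau_{ij}(g')$ be the value of $g'/\D_ef_\epsilon$ at its local minimum near $n_{ij}$. The differential of $\tau_{ij}$ at $g$ is a nonzero multiple of evaluation at $n_{ij}$. These evaluations are linearly independent, as multiples of the forms $g/(\ell_i\ell_j)$ show. So there is a normalized form $g_\epsilon$ arbitrarily close to $g$ for which $r$ of the $\tau_{ij}$ vanish and the others are positive. By (H3) it is an interlacer of $f_\epsilon$, with exactly $r$ real contact points. We take it so close to $g$ that $(f_\epsilon,g_\epsilon)$ has an odd point within distance $\epsilon$ of each $q_j$.

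3) Suppose that, along a sequence $\epsilon\to0$, the pairs $(f_\epsilon,g_\epsilon)$ have spectrahedral realizations with extra factors $h_\epsilon$ of degree less than $k$. After rescaling and passing to a subsequence, the $h_\epsilon$ converge to a form $h\neq0$. By Theorem \ref{Thm:Factor}, $h(q_j)=0$ for $1\le j\le k$.

On a compact convex subset of $\operatorname{int}\Pi$ containing $e$, we have $f_\epsilon>0$ for small $\epsilon$. Such a set thus lies in the interior of $C(f_\epsilon,e)\subseteq C(h_\epsilon,e)$. By (H1) and Hurwitz's theorem, $h$ has no zero in $\R^3+\ii\operatorname{int}\Pi$. Fix $j\le k$ and a nonzero $b\in\Pi$ with $\ell_j(b)=0$. The point $q_j$ has a representative $a+\ii b$ with $a$ real, and then $a,b$ span the plane $\ell_j=0$. For $\eta>0$, the polynomial $t\mapsto h(a+t(b+\eta e))$ has no zero in the upper half-plane. Its limit $t\mapsto h(a+tb)$ vanishes at $t=\ii$, so it vanishes identically, again by Hurwitz's theorem. Hence $\ell_1\cdots\ell_k$ divides $h$, contradicting $\deg h<k$.

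\smallskip
(b) For general $g$, the set $Z=\sV_\C(f,g)$ consists of $d(d-1)$ simple points. By the Uniform Position Theorem \cite[Ch.~III, \S1]{ACGH}, subsets of $Z$ of equal size impose equally many conditions on forms of degree $d-2$. The space of these forms has dimension $|Z|/2$, and by B\'ezout's theorem no nonzero one vanishes on $Z$. So no nonzero form of degree at most $d-2$ vanishes on half of $Z$.

Write $\det(M)=fh$ and $M_{11}=gh'$, where $h,h'$ are nonzero forms of the same degree. Suppose that $hh'$ does not vanish at some $q\in Z$. Then $\sV(\det M)$ is smooth at $q$, so the symmetric matrix $N=\adj(M)$ has rank one there, and some diagonal entry $N_{jj}$ is nonzero at $q$. The entries of $N$ satisfy $gh'N_{jj}\equiv N_{1j}^2$ modulo $f$. So $g$ has even order at $q$ on $\sV(f)$, which is false. Hence $h$ or $h'$ vanishes on half of $Z$, and their degree is at least $d-1$.
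\end{proof}

\section{Hyperbolic hypersurfaces}

The generalized Dixon process has two features that one would like to keep in more variables: the interlacer can be prescribed, and the extra factor is a product of linear forms. Each of them survives in the same short list of cases.

\begin{Thm}\label{Thm:Higher}
For forms $f$ of degree $d\ge1$ in $n\ge3$ variables, the following are equivalent.
\begin{enumerate}
\item[(i)] $n=3$, or $d\le2$, or $(n,d)=(4,3)$.
\item[(ii)] Every interlacing pair $(f,g)$ has a spectrahedral realization whose extra factor is a power of $g$.
\item[(iii)] Every interlacing pair $(f,g)$ with $\sV(f)$ smooth and $g$ strict has a realization.
\item[(iv)] For every hyperbolic $f$ there is a real symmetric pencil $M$ with $M(e)\succ0$ and $\sS(M)=C(f,e)$ such that $\det(M)/f$ is a product of linear forms.
\end{enumerate}
\end{Thm}

Clearly (ii) implies (iii). We first show that (i) implies (ii) and (iv). In \S\ref{sec:obstructions} we show that (iii) and (iv) fail when (i) does. The following approximation lemma uses Nuij's smoothing operator \cite{Nuij}.

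\begin{Lemma}\label{Lemma:Limit}
Every interlacing pair is a limit of pairs $(f,g)$ with $\sV(f)$ smooth and $g$ strict. A sequence of real symmetric pencils $xI-A$ of fixed size with convergent determinants has a convergent subsequence.
\end{Lemma}

\begin{proof}
If $p\in\R[x]$ is real-rooted and $\gamma\in\R\setminus\{0\}$, then $p+\gamma p'$ is real-rooted, the multiplicity of each root of $p$ drops by one, and all new roots are simple. Let $T=\prod_j(1+\epsilon x_j'\D_e)^d$ with $\epsilon\ne0$, and fix a real $x'\neq0$. Every nonzero real combination of $f$ and $g$ is real-rooted in $x$, so every nonzero real combination of $Tf$ and $Tg$ has simple real roots. By the Hermite--Kakeya theorem, $Tg$ is a strict interlacer of $Tf$. This is an open condition, so a further perturbation makes the hypersurface smooth. The second claim holds because $\tr(A^2)$ is a polynomial in the coefficients of $\det(xI-A)$.
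\end{proof}

The pencils in this section come from Schur complements. Suppose that
\begin{equation}\label{eq:schur}
\frac fg=\ell-b^TN^{-1}b,
\end{equation}
where $\ell$ and the entries of $b$ are real linear forms and $N$ is a real symmetric pencil with $N(e)\succ0$ and $\det(N)=g^k$, $k\ge1$. Then
\[
M=\begin{pmatrix}\ell&b^T\\ b&N\end{pmatrix}
\]
is a spectrahedral realization of $(f,g)$ with extra factor $g^{k-1}$.

Every hyperbolic $f$ has the interlacer $\D_ef/d$. So for $n=3$, both (ii) and (iv) follow from Theorem \ref{Thm:Size}. The case $d=1$ is trivial. For $d=2$, divide by the linear form $g$ to get $f=\ell g-q(x')$. Interlacing means $q\ge0$, so $q=b^Tb$ and \eqref{eq:schur} holds with $N=gI$. This gives both (ii) and (iv).

\subsection{The case of cubic surfaces}
Let $(n,d)=(4,3)$. The next lemma is a form of Hildebrand's description of the nonnegative cubics on the $2$-sphere \cite{Hil}. We include the short argument. It uses the theorem of Woronowicz \cite{Wor}, in the following dual form \cite{HHH}: if a hermitian operator on $\C^2\otimes\C^3$ and its partial transpose are positive semidefinite, then the operator is a sum of terms $(u\otimes v)(u\otimes v)^*$.

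\begin{Lemma}\label{Lemma:Sphere}
A nonnegative form $p(\xi,\ol\xi)$ of bidegree $(3,3)$ on $\C^2$ can be written as $\sum_{j=1}^6|B_j|^2$ with forms $B_j$ of bidegree $(2,1)$.
\end{Lemma}

\begin{proof}
The sums of terms $|B|^2$ with $B$ of bidegree $(2,1)$ form a closed convex cone. Six terms suffice, since the forms $B$ span a space of dimension six. The cone also contains $|B|^2$ for $B$ of bidegree $(3,0)$: factor $B$ into linear forms and conjugate one factor.

Let $\Lambda$ be a linear functional that is nonnegative on the cone. Applying $\Lambda$ to the entries of $\xi^{\otimes3}(\xi^{\otimes3})^*$ gives a hermitian operator on $\C^2\otimes\operatorname{Sym}^2\C^2$. The two kinds of squares show that this operator and its partial transpose are positive semidefinite. So it is a sum of terms $(u\otimes v)(u\otimes v)^*$. Each $u\otimes v$ lies in its range, hence in $\operatorname{Sym}^3\C^2$, and is therefore of the form $\eta^{\otimes3}$. Thus $\Lambda$ is a sum of point evaluations, and $\Lambda(p)\ge0$.
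\end{proof}

\begin{proof}[Proof of {\rm(ii)} for cubic surfaces]
We construct a realization with extra factor $g^{11}$. By Lemma \ref{Lemma:Limit}, we may assume that $g$ is strict. Then $g$ has signature $(1,3)$, and we can identify $\R^4$ with the space of hermitian $2\times2$ matrices $H$ so that $e=I$ and $g=\det(H)$. The boundary of $C(g,e)$ consists of the matrices $\xi\xi^*$, and $f\le0$ there by interlacing. By Lemma \ref{Lemma:Sphere}, $-f(\xi\xi^*)=\sum_{j=1}^6|B_j|^2$.

Write $B_j=\xi_2\,b_{j1}(\xi\xi^*)-\xi_1\,b_{j2}(\xi\xi^*)$ with complex linear forms $b_{j1},b_{j2}$ on $\R^4$, and put $b_j=(b_{j1},b_{j2})^T$. At $H=\xi\xi^*$ we have $b_j^*\adj(H)b_j=|B_j|^2$. So the real cubic $f+\sum_jb_j^*\adj(H)b_j$ vanishes on $\sV_\R(g)$, and it equals $\ell g$ for a linear form $\ell$. In other words,
\[
\frac fg=\ell-\sum_{j=1}^6b_j^*H^{-1}b_j.
\]
Under $\C^2\cong\R^4$, the matrix $H$ becomes a real symmetric pencil with determinant $g^2$. Taking for $N$ the direct sum of six copies, we obtain \eqref{eq:schur} with $k=12$.
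\end{proof}

\begin{proof}[Proof of {\rm(iv)} for cubic surfaces]
We show that $f$ has an interlacer $\ell_1\ell_2$, with $\ell_1,\ell_2$ linear, and a realization of size $5$ with extra factor $\ell_1\ell_2$. The roots of an interlacer are bounded by those of $f$. So by Lemma \ref{Lemma:Limit} this assertion passes to limits, and we may assume that $f$ is smooth and strictly hyperbolic.

At least one of the $27$ lines on $\sV(f)$ is real. Let $L\subseteq\R^4$ be the corresponding plane. By connectedness, $L\setminus\{0\}$ lies in the graph of a single root $\lambda_j$. Since $\lambda_j(-x')=-\lambda_{4-j}(x')$, we have $j=2$. So $L$ meets the pointed cone $C(f,e)$ only in $0$, and the image of this cone in $\R^4/L$ is closed, pointed and two-dimensional. Let $\ell_1,\ell_2$ be the normalized linear forms defining its two boundary rays. As $f\in(\ell_1,\ell_2)$, we can write
\[
f=\ell\,\ell_1\ell_2-\ell_2\,q_1(x')-\ell_1\,q_2(x')
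\]
with a linear form $\ell$ and ternary quadratic forms $q_1,q_2$.

Choose $v\in C(f,e)$ with $\ell_1(v)=0<\ell_2(v)$. On the supporting hyperplane $\ell_1=0$, we have $\lambda_2<x\le\lambda_3$ near $v$, and hence $f\le0$, with equality at $v$. So $q_1$ has a local minimum with value $0$ at a nonzero point. It is thus positive semidefinite of rank at most two, and the same holds for $q_2$. This gives \eqref{eq:schur} for $g=\ell_1\ell_2$ and $N=\operatorname{diag}(\ell_1,\ell_1,\ell_2,\ell_2)$. By (H2), $g$ is an interlacer.
\end{proof}

The realization in (ii) has size $25$, and we do not claim that this is optimal.

\begin{Question}
What is the least size of a spectrahedral realization for a general cubic surface with a general interlacer?
\end{Question}

\subsection{Obstructions}\label{sec:obstructions}
Now let $n,d\ge4$, or $n\ge5$ and $d=3$. To refute (iii), it suffices to find one interlacing pair whose Wronskian is not a sum of squares. Indeed, this is an open condition, so Lemmas \ref{Lemma:Limit} and \ref{Lemma:Row} apply. The property is preserved when we add unused variables or multiply $f$ and $g$ by $x$. So only the cases $(4,4)$ and $(5,3)$ need to be treated. In both, we choose $g$ first and $f$ second.

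\begin{Lemma}\label{Lemma:Reverse}
Let $g$ be an irreducible hyperbolic form of degree $d-1$ with hyperbolicity cone $C$. Let $v\in C$ and let $p$ be a form of degree $d$ such that $p\cdot\D_vg$ is nonnegative on $\sV_\R(g)$ but is not a sum of squares of forms modulo $g$. Then there are an interior point $e$ of $C$ and a form $f$ such that, up to positive scalars, $(f,g)$ is an interlacing pair with respect to $e$ whose Wronskian is not a sum of squares.
\end{Lemma}

\begin{proof}
The real zeros of $g$ are Zariski dense in $\sV(g)$, so the sums of squares form a closed cone in each degree modulo $g$. Choose an interior point $e$ so close to $v$ that $p\cdot\D_eg$ is not a sum of squares modulo $g$. By (H3), $p\cdot\D_eg\ge0$ at all points of $\sV_\R(g)$ where $\D_vg\neq0$.

Put $f=\ell g-p$, with a linear form $\ell$ such that $f(e)>0$. For general real $a$, the roots $t_j$ of $g(te+a)$ are simple, and
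\[
\frac fg(te+a)=\frac{f(e)}{g(e)}\,t+\gamma-\sum_j\frac{\gamma_j}{t-t_j},\qquad \gamma_j=\frac{p}{\D_eg}(t_je+a)\ge0,
\]
with $\gamma\in\R$. So the pair is interlacing by (H2). Finally, $\W(f,g)\equiv p\cdot\D_eg$ modulo $g$.
\end{proof}

\begin{Example}[Quartic surfaces]
Let $g=x_1\sigma+x_2x_3x_4$ with $\sigma=x_2x_3+x_2x_4+x_3x_4$. This is Cayley's cubic, hyperbolic with respect to $e_0=(1,1,1,1)$. Its cone contains $v=(1,0,0,0)$, and $\D_vg=\sigma$. For large $\kappa$, the quadric
\[
q=\kappa\sum_{i<j}(x_i-x_j)^2-\Bigl(\sum_ix_i\Bigr)^2
\]
is nonnegative on $\sV_\R(g)$, while $q(e_0)<0$. Put $p=q\sigma$.

Suppose that $q\sigma^2=\sum a_j^2$ in $S=\R[x_1,\dots,x_4]/(g)$. This ring is normal, since the surface has isolated singularities. The primes of height one containing $\sigma$ are generated by two of $x_2,x_3,x_4$, so their residue fields are real. At such a prime, the order of $\sum a_j^2$ is twice the least order of an $a_j$. Hence each $a_j/\sigma$ lies in $S$ and is a linear form. As $\deg g=3$, the identity $q=\sum(a_j/\sigma)^2$ holds in the polynomial ring, contradicting $q(e_0)<0$. So Lemma \ref{Lemma:Reverse} applies. (For an example where $g$ is a derivative of $f$, see \cite{Sau}.)
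\end{Example}

\begin{Example}[Cubic threefolds]
We use Hilbert's method of perturbing a sum of squares. In $\R[x,y,z]$, put $\nu=x^2+y^2+z^2$ and
\[
q_1=x(z-1),\quad q_2=y(z+1),\quad q_3=xy,\quad q_4=2x^2-4y^2+z^2-3z.
\]
The common zeros of the $q_j$ are the six points
\[
(0,0,0),\quad(0,0,3),\quad(\pm1,0,1),\quad(0,\pm1,-1),
\]
and at each of them the differentials $dq_j$ have rank three. Separating terms by their parity in $x$ and in $y$, one sees that the $q_j$ span the polynomials of degree at most two vanishing at these points. Let
\[
F_\epsilon=q_1^2+25q_2^2+36q_3^2+q_4^2+\epsilon\,xy(\nu-2).
\]
Its part of degree four is $\nu\cdot(4x^2+16y^2+z^2+\epsilon xy)$. Thus $F_0$ has a positive definite leading form and six nondegenerate zeros, at which $xy(\nu-2)$ vanishes to second order. Hence $F_\epsilon\ge0$ on $\R^3$ for some $\epsilon>0$.

If $F_\epsilon$ were a sum of squares, it would be a quadratic form in $q_1,\dots,q_4$. Taking the part that is odd in both $x$ and $y$, we would get
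\[
\epsilon\,xy(\nu-2)=\alpha\,q_1q_2+\alpha'q_3q_4=xy\bigl(\alpha(z^2-1)+\alpha'q_4\bigr)
\]
for some $\alpha,\alpha'\in\R$. The coefficients of $x^3y$ and $xy^3$ give $\epsilon=2\alpha'=-4\alpha'$, which is impossible.

Now let $g=uw-\nu$ in the five variables $u,w,x,y,z$, and let $v=(1,0,0,0,0)$. This point lies in the Lorentz cone of $g$, and $\D_vg=w$. Since $\nu$ divides the leading form of $F_\epsilon$, there is a cubic form $p$ with $p(\nu,1,x,y,z)=F_\epsilon$. By homogeneity, $pw\ge0$ on $\sV_\R(g)$. The substitution $u=\nu$, $w=1$ shows that $pw$ is not a sum of squares modulo $g$. So Lemma \ref{Lemma:Reverse} applies.
\end{Example}

This refutes (iii). For (iv), the obstruction is a sign condition.

\begin{Thm}\label{Thm:NoLinear}
Let $f$ be strictly hyperbolic of degree $d\ge3$ with $\sV(f)$ smooth. Assume that $n\ge5$, or that $n=4$, $d\ge4$ and $f$ is very general. Then there is no real symmetric pencil $M$ with $M(e)\succ0$ such that $\det(M)/f$ is a product of linear forms.
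\end{Thm}

\begin{proof}
By the Lefschetz hyperplane theorem, or by the Noether--Lefschetz theorem if $n=4$, the Picard group of $\sV_\C(f)$ is generated by the hyperplane class (see \cite{Voi}). The Picard group over $\R$ injects into it, so the graded ring $S=\R[x,x']/(f)$ is factorial. Nonzero linear forms are irreducible in $S$, and hence prime.

Suppose that $\det(M)=fh$ with $h$ a product of linear forms. These may be taken real, as $h$ is hyperbolic. For every real $v$, Jacobi's formula gives
\begin{equation}\label{eq:jacobi}
h\,\D_vf=\tr\bigl(M(v)\adj(M)\bigr)\quad\text{in }S.
\end{equation}
So the symmetric matrix $\adj(M)$ is nonzero over $S$, and it has rank one. By factoriality, $\adj(M)=c\,aa^T$, with $c\in S$ and a vector $a$ over $S$ with coprime entries. A prime factor of $c$ divides every $h\,\D_vf$. It cannot divide every $\D_vf$, because $\sV(f)$ is smooth, so it divides $h$. Thus $c$ is a constant times a product of linear forms. By \eqref{eq:jacobi}, $ch\,\D_ef=c^2a^TM(e)a$ is nonnegative on $\sV_\R(f)$. Cancelling squares, we find pairwise non-proportional linear forms $\ell_1,\dots,\ell_k$, with $k\ge0$, and a sign such that
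\begin{equation}\label{eq:sign}
\pm\,\ell_1\cdots\ell_k\,\D_ef\ge0\quad\text{on }\sV_\R(f).
\end{equation}

Let $\Sigma_j$ be the graph of $\lambda_j$ over $\R^{n-1}\setminus\{0\}$. It is a connected manifold, on which $\D_ef$ is nonzero with sign $(-1)^{d-j}$. We claim that no $\ell_i$ takes both signs on $\Sigma_j$. The points where two of the $\ell_i$ vanish form a closed semialgebraic subset of codimension at least two, so its complement in $\Sigma_j$ is connected. If $\ell_i$ took both signs, the closures of $\{\ell_i>0\}$ and $\{\ell_i<0\}$ would meet in this complement. Near such a point \eqref{eq:sign} would fail.

Let $j\in\{d-1,d\}$. Then $j\ge d+1-j$, because $d\ge3$. In the identity
\[
\ell_i(\lambda_j(x'),x')+\ell_i(\lambda_j(-x'),-x')=\ell_i(e)\bigl(\lambda_j(x')-\lambda_{d+1-j}(x')\bigr),
\]
the last factor is therefore nonnegative. The left side has the sign of $\ell_i$ on $\Sigma_j$ and is not identically zero. So $\ell_i$ has the sign of $\ell_i(e)$ on both $\Sigma_{d-1}$ and $\Sigma_d$. Since $\D_ef$ has opposite signs on these two sets, this contradicts \eqref{eq:sign}.
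\end{proof}

The strictly hyperbolic forms are a nonempty open set of real forms, which is not covered by countably many proper subvarieties. So forms as in Theorem \ref{Thm:NoLinear} exist whenever (i) fails. This refutes (iv) and completes the proof of Theorem \ref{Thm:Higher}.

\end{document}
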